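\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sig}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\RBS}{D^{\mathrm{red}}_{\mathrm{BS}}}

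\begin{document}
\title{Spaces of ratios and homotopy types of toroidal partial compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the toroidal partial compactification of any period domain is homotopy equivalent to its space of ratios and to the associated valuative space. As a consequence, the map of Goresky--Tai to the reductive Borel--Serre space exists without Shimura data, subdivision, or neatness. We also prove that the fibers of spaces of ratios and of real valuative spaces are closed balls.
\end{abstract}

\renewcommand{\thefootnote}{}
\footnotetext{MSC2020: Primary 14A21; Secondary 14D07, 32G20, 54C55, 03C64}
\footnotetext{Keywords: space of ratios, strong topology, toroidal compactification, Borel--Serre compactification}

\setcounter{section}{-1}
\section{Introduction}

Let $D$ be the period domain of a pair $(G,h_0)$ with $G$ reductive over $\Q$. Fix a weak fan $\Sig$ and a semi-arithmetic group $\Gamma$ strongly compatible with it (\ref{setting}). The fundamental diagram of Kato, Nakayama and Usui (\cite{KNU4}, \cite{KNU5}) provides continuous maps
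$$
\Gamma\bs D_{\Sig}\;\overset{f_1}{\longleftarrow}\;\Gamma\bs D_{\Sig,[:]}\;\overset{f_2}{\longleftarrow}\;\Gamma\bs D_{\Sig,[\val]}\;\overset{\psi}{\longrightarrow}\;\Gamma\bs\RBS .
$$
The four spaces are the toroidal partial compactification, its space of ratios, the associated valuative space, and the reductive Borel--Serre space. The maps $f_1$ and $f_2$ are proper and surjective.

For Shimura varieties and sufficiently fine $\Sig$, Goresky and Tai \cite{GT} found a space which is homotopy equivalent to the left end and maps to the right end. This gives a map between the two ends. In \cite{KNU}, Kato, Nakayama and Usui approached this result through the diagram above. For neat $\Gamma$, they proved that the fibers of $f_1$ are weakly and locally contractible, that $f_1$ and $f_2$ induce isomorphisms on cohomology, and that $f_1$ is a weak homotopy equivalence in the case of Shimura data. In that case they expected $\Gamma\bs D_{\Sig,[:]}$ to be triangulable and $f_1$ to be a homotopy equivalence. They also expected the fibers of $f_1$ to be closed balls (\cite{KNU} Introduction and Remark 2.10). The contractibility of these fibers was noted later in \cite{KNUs} 2.3.

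We confirm these expectations, and we remove the hypotheses of Shimura data and neatness from the statement about homotopy types.

\medskip
\noindent{\bf Theorem} (Theorem \ref{period}, Corollary \ref{GTmap}). {\it For all $(G,h_0)$, $\Sig$ and $\Gamma$, the maps $f_1$, $f_2$ and $f_1f_2$ are homotopy equivalences, and the homotopies can be made arbitrarily small in the targets. If $\Gamma$ is neat, all their fibers are closed balls. There is a continuous map
$$\Gamma\bs D_{\Sig}\to\Gamma\bs\RBS,$$
canonical up to homotopy, which is the identity outside any prescribed open neighborhood of the boundary.}
\medskip

The theorem comes from a result on the category $\cB(\log)$ of Kato--Usui \cite{KU}. For every object $S$ of it, the maps $S_{[\val]}\to S_{[:]}\to S$ are weak homotopy equivalences. They are homotopy equivalences if $S$ is Hausdorff and is the inductive limit of a sequence of compact sets (Theorem \ref{main}). The first assertion fails for the more general spaces of \cite{KNU} 2.1, and the second fails if $S$ is only Hausdorff (\ref{ex1}, \ref{ex2}).

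The argument of \cite{KNU} uses local triangulations. These do not exist in general, because the strong topology of $\Gamma\bs D_\Sig$ need not be locally compact. Moreover, the passage to $\Gamma\bs\RBS$ requires an infinite tower of blowing-ups. We show, by the valuation inequality of o-minimal geometry, that every compact set for the strong topology lies in a subanalytic one. Over such a set, even the limit of the tower is an absolute neighborhood retract. The theorem of Lacher \cite{L} and Haver \cite{Ha} on cell-like maps then applies. (For a different use of o-minimality for these spaces, see Deng \cite{De}.)

Section \ref{s:pre} recalls definitions and the results we quote. Section \ref{s:fib} determines the fibers, and Section \ref{s:cpt} treats compact sets in the strong topology. The general theorem is proved in Section \ref{s:he} and applied to period domains in Section \ref{s:per}.

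\section{Preliminaries}\label{s:pre}

Here we fix notation. Compact spaces are Hausdorff, proper maps are separated, and $I=[0,1]$.

\begin{para}\label{RP}
Let $P$ be a sharp fs monoid, written multiplicatively, and let $\sigma=\mathrm{Hom}(P,\R^{\mathrm{add}}_{\ge0})$. We regard elements of $P$ as linear forms on $\sigma$. The {\it space of ratios} $R(P)$ consists of the maps $r:(P\times P)\smallsetminus\{(1,1)\}\to[0,\infty]$ such that
$$r(g,f)=r(f,g)^{-1},\quad r(fg,h)=r(f,h)+r(g,h),\quad r(f,g)r(g,h)=r(f,h),$$
where the last equation is required unless the product is $0\cdot\infty$ or $\infty\cdot0$. It has the topology of pointwise convergence. By these equations, $r$ is determined by its values on pairs of generators.

By \cite{KNU4} 4.1, the points of $R(P)$ correspond bijectively to families $(\tau_j,N_j)_{1\le j\le n}$. Here $0=\tau_0\subsetneq\tau_1\subsetneq\dots\subsetneq\tau_n=\sigma$ is a chain of faces, called the {\it flag} of the point, and $N_j$ is an interior point of the quotient cone $\tau_j/\tau_{j-1}$, taken up to a positive scalar. We have $r(f,g)=N_j(f)/N_j(g)$ for the least $j$ such that $fg$ is not identically zero on $\tau_j$.
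\end{para}

\begin{para}\label{Sratio}
Let $S$ be a locally ringed space over $\R$ or $\C$ with an fs log structure $M_S$. Assume that all residue fields equal the base field and that sections of $\cO_S$ define continuous functions. Then $S_{[:]}$ is the set of pairs $(s,r)$ with $s\in S$ and $r\in R((M_S/\cO_S^\times)_s)$.

For local sections $f,g$ of $M_S$ with $|f|,|g|<1$, let $r_{f,g}(s,r)$ be $r(f,g)$ if $f(s)=g(s)=0$, and $\log|f(s)|/\log|g(s)|\in[0,\infty]$ otherwise. The topology of $S_{[:]}$ is the weakest one making these functions and the projection to $S$ continuous. The projection is proper (\cite{KNU4} 4.2).

By a {\it small chart} we mean a chart $P\to M_S$ with $P$ sharp and $|f|<1$ for all $f\neq1$ in $P$. Near any $s$ there is one with $P=(M_S/\cO_S^\times)_s$. Let $f_1,\dots,f_l\ne1$ generate $P$. A small chart identifies $S_{[:]}$ with the closed subspace of $S\times R(P)$ defined by
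\begin{equation}\label{eq:chart}
r(f_i,f_j)=\log|f_i(s)|/\log|f_j(s)|\quad\text{unless } f_i(s)=f_j(s)=0.
\end{equation}
\end{para}

\begin{para}\label{val}
We describe real valuative spaces (\cite{KNU4} 3.1) in coordinates. Enumerate $\Z^n$ as $m_1,m_2,\dots$. Let $T_0=\R^n_{\ge0}$, and let $T_k\subset T_0\times[0,\infty]^k$ be the closure of
$$\{(t,t^{m_1},\dots,t^{m_k})\mid t\in\R^n_{>0}\}.$$
This semialgebraic set is the log modification of $T_0$ given by cutting its cone along $m_1^\perp,\dots,m_k^\perp$. Such subdivisions are cofinal, so the valuative space of $T_0$ is $T_\infty=\varprojlim T_k$. If $W$ has the log structure induced by a map $W\to T_0$, then $W_\val=W\times_{T_0}T_\infty$.

Let $V_n$ be the closure of $\R^n$ in $[-\infty,\infty]^{\Q^n}$ under $x\mapsto(m\cdot x)_m$. It is compact and metrizable. Each $v\in V_n$ satisfies $v(-m)=-v(m)$, and $v(m+m')=v(m)+v(m')$ whenever the right side is defined. Putting $t_i=e^{-x_i}$, we have
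$$T_\infty=\{v\in V_n\mid v(e_i)>-\infty\ \text{for all } i\},$$
where $(e_i)$ is the standard basis. Likewise, at a point with monoid $P$, where $P^{\mathrm{gp}}\cong\Z^n$, the fiber of a real valuative space is
$$F(P)=\{v\in V_n\mid v(a)=\infty\ \text{for all nontrivial } a\in P\}.$$
\end{para}

\begin{para}\label{newlog}
The space $S_{[\val]}$ is the valuative space of $S_{[:]}$ for the following log structure on its sheaf of continuous real functions (\cite{KNU4} 4.3). Let $p=(s,r)$, and let $(\tau_j)_{1\le j\le n}$ be the flag of $r$. Take a small chart by $P=(M_S/\cO_S^\times)_s$, and choose $q_j\in P$ vanishing on $\tau_{j-1}$ but not on $\tau_j$. Near $p$, a chart by $\N^n$ is given by
$$t_j=r_{q_{j+1},q_j}^{1/2}\quad(j<n),\qquad t_n=(-\log|q_n|)^{-1/2}.$$
Other choices multiply each section $t_j$ by a positive continuous function. The map $S_{[\val]}\to S_{[:]}$ is proper, and its fiber over $p$ is $F(\N^n)$.

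For $K\subset S$, we write $K_{[:]}$ and $K_{[\val]}$ for the inverse images of $K$.
\end{para}

\begin{para}\label{strong}
Let $S$ be a subset of a complex analytic space $Z$. The {\it strong topology} of $S$ is the finest topology such that every analytic morphism $\lambda:A\to Z$ with $\lambda(A)\subset S$ is continuous as a map to $S$. An object of $\cB(\log)$ is locally such a subset of an fs log analytic space $Z$, with the inverse images of $\cO_Z$ and $M_Z$ (\cite{KU} Chapter 3). Embedding $Z$ locally in $\C^m$, we obtain {\it local models}: open sets of the object which are identified with subsets of $\C^m$ with the strong topology.

An object is {\it locally constructible} if it is locally an open set of an $S$ as above which is a finite Boolean combination of closed analytic subsets of $Z$. Fs log analytic spaces and log manifolds are locally constructible (\cite{KU} 3.5).
\end{para}

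\begin{para}\label{omin}
The structures $\R_{\an}$ and $\R_{\an,\exp}$ are o-minimal \cite{DMM}. A compact set is definable in $\R_\an$ if and only if it is subanalytic. Unless stated otherwise, {\it definable} refers to $\R_{\an,\exp}$. We use cell decomposition and the fact that a compact definable set is homeomorphic to a finite polyhedron (\cite{D2} Chapters 3 and 8).

We also use a case of the valuation inequality of Wilkie and van den Dries (\cite{D1} Section 5). If an elementary extension of $\R_\an$ is generated by $n$ elements under definable functions, then its group of archimedean classes is a $\Q$-vector space of dimension at most $n$.
\end{para}

\begin{para}\label{ANR}
An ANR is a separable metrizable absolute neighborhood retract. Finite polyhedra and open subsets of ANRs are ANRs. By Hanner's theorem, a compact space which is locally an ANR is an ANR. See \cite{Hu}.

A map $f:X\to Y$ is a {\it fine homotopy equivalence} if for every open covering $\cU$ of $Y$ there are $g:Y\to X$ and homotopies $\id_Y\simeq fg$ and $\id_X\simeq gf$ such that every track of the first, and the $f$-image of every track of the second, lies in a member of $\cU$. The theorem of Lacher and Haver (\cite{L}, \cite{Ha}) includes the following.

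\medskip
(LH) {\it A proper surjection of ANRs with contractible fibers is a fine homotopy equivalence.}
\end{para}

\begin{para}\label{komega}
A {\it $k_\omega$-space} is a Hausdorff space which is the inductive limit of an increasing sequence of compact subsets. Equivalently, it is Hausdorff and compactly generated, and it has a countable cofinal family of compact subsets. Such a space is paracompact. A space proper over a $k_\omega$-space is a $k_\omega$-space (see \cite{E} Section 3.7 for compact generation).
\end{para}

\section{The fibers}\label{s:fib}

This section is devoted to the following theorem.

\begin{thm}\label{ball}
Let $S$ be as in $\ref{Sratio}$, let $s\in S$, and assume that $P=(M_S/\cO_S^\times)_s$ has rank $d\ge1$.

$(1)$ The fiber $R(P)$ of $S_{[:]}\to S$ is $\Aut(P)$-equivariantly homeomorphic to the polytope $(\sigma\smallsetminus\{0\})/\R_{>0}$. In particular, it is a closed $(d-1)$-ball, and its quotient by any subgroup of $\Aut(P)$ is contractible.

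$(2)$ $F(P)$ is a closed $(d-1)$-ball. This holds for every sharp fs monoid of rank $d$, so all fibers of $S_{[\val]}\to S_{[:]}$ are closed balls.

$(3)$ The fiber of $S_{[\val]}\to S$ over $s$ is a closed $(d-1)$-ball.
\end{thm}

For $d=0$ these spaces are points. We adapt two classical tools for nonnegative parts of toric varieties, the decomposition along flags (cf.\ \cite{R}) and the moment map (\cite{F} 4.2).

\begin{para}\label{cube}
Let $\cF$ be the set of nonzero faces of $\sigma$. For $\tau\in\cF$, let $b_\tau$ be the sum of the primitive integral vectors on the edges of $\tau$. Put
$$Q=\{u\in I^{\cF}\mid u_\sigma=0,\ \text{and}\ \{\tau\mid u_\tau<1\}\ \text{is a chain}\}.$$
For a chain $\Psi=\{\rho_1\subsetneq\dots\subsetneq\rho_k=\sigma\}$, let $Q_\Psi\subset Q$ be the cube on which $u_\tau=1$ for all $\tau\notin\Psi$. For $u\in Q_\Psi$, write $u_i=u_{\rho_i}$ and define
$$L_k=b_\sigma,\qquad L_i=(1-u_i)b_{\rho_i}+u_iL_{i+1}\quad(1\le i<k).$$
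For $(f,g)\ne(1,1)$, take the least $i$ such that $fg$ is not identically zero on $\rho_i$, and put
$$r_u(f,g)=L_i(f)/L_i(g)\in[0,\infty].$$
Since $L_i$ is a convex combination of the $b_{\rho_l}$ with $l\ge i$, we have $L_i(f)+L_i(g)>0$. Hence $r_u(f,g)$ is continuous and semialgebraic on $Q_\Psi$. If $u_i=1$, then $L_i=L_{i+1}$, and removing $\rho_i$ from $\Psi$ does not change $r_u$. So $r_u$ is defined and continuous on all of $Q$.
\end{para}

\begin{lem}\label{QR}
The map $u\mapsto r_u$ is an $\Aut(P)$-equivariant homeomorphism $Q\to R(P)$.
\end{lem}

\begin{proof}
Given $u$, take $\Psi=\{\tau\mid u_\tau<1\}$. Let $i_1<\dots<i_n=k$ be the indices with $u_i=0$, and put $i_0=0$, $\rho_0=0$, $\tau_j=\rho_{i_j}$ and $N_j=L_{i_{j-1}+1}$. Then $N_j$ is a convex combination, with positive coefficients, of the $b_{\rho_i}$ for $i_{j-1}<i\le i_j$. For each such $i$, it is a positive multiple of $L_i$ modulo the span of $\rho_{i-1}$. Therefore $r_u$ is the point of $R(P)$ given by $(\tau_j,N_j)_j$.

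As the $u_i$ with $i_{j-1}<i<i_j$ run through $(0,1)$, the coefficients of $N_j$ run bijectively through the open simplex. Further, the images of the $b_\rho$ with $\tau_{j-1}\subsetneq\rho\subset\tau_j$ define a barycentric subdivision of $\tau_j/\tau_{j-1}$. So each interior ray of this cone comes from exactly one chain ending in $\tau_j$ and one system of coefficients. By \ref{RP}, the map is bijective. It is a homeomorphism because $Q$ is compact, and it is equivariant by construction.
\end{proof}

\begin{para}
We prove Theorem \ref{ball} (1). Put $w=(1-u_\tau)_{\tau\ne\sigma}$ and $w'=(\|w\|_\infty/\|w\|_1)w$, with $w'=0$ for $w=0$. This turns each cube $Q_\Psi$ into a simplex. By barycentric subdivision,
$$u\mapsto(1-\|w'\|_1)b_\sigma+\sum_{\tau\ne\sigma}w'_\tau b_\tau$$
induces an equivariant homeomorphism $Q\to(\sigma\smallsetminus\{0\})/\R_{>0}$. The contraction $w\mapsto tw$ ($t\in I$) is equivariant and passes to quotients.
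\end{para}

The valuative fibers are reduced to one model by the next two lemmas.

\begin{lem}\label{hemi}
$B_d=\{v\in V_d\mid v(e_d)=\infty\}$ is a closed $(d-1)$-ball.
\end{lem}

\begin{proof}
For $m\in\Z^d$, let $\bar m\in\Z^{d-1}$ consist of its first $d-1$ coordinates. Choose $\ep_m=\ep_{-m}>0$ with $\sum\ep_m(1+|m|)<\infty$. The Minkowski sum $Z=\sum\ep_m[-\bar m,\bar m]$ is a compact convex set with nonempty interior in $\R^{d-1}$. Consider the continuous map
$$\mu:V_d\to Z,\qquad\mu(v)=\sum_{m\in\Z^d}\ep_m\tanh(v(m))\,\bar m.$$
It suffices to show that $\mu:B_d\to Z$ is bijective.

Let $v\neq w$ in $B_d$. The set $E=\{m\in\Z^d\mid v(m)>w(m)\}$ is nonempty, closed under addition, and disjoint from $\Z e_d$. Pairing $m$ with $-m$ gives $\mu(v)-\mu(w)=\sum_{m\in E}c_m\bar m$ with all $c_m>0$. Suppose that this sum is zero. Then a linear form which is nonnegative on all $\bar m$ ($m\in E$) vanishes on all of them, so the convex cone they generate is a linear subspace. Hence finitely many of them satisfy a linear relation with positive coefficients, and we can take these to be integers. This produces an element of $E\cap\Z e_d$, a contradiction.

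Next let $z$ be an interior point of $Z$ and let $c\in\R$. The $C^1$ function
$$y\mapsto\sum_m\ep_m\log\cosh(m\cdot(y,c))-z\cdot y\qquad(y\in\R^{d-1})$$
differs by a bounded amount from $\max_{z'\in Z}(z'-z)\cdot y$, which tends to $\infty$ with $|y|$. At a minimum point $y_c$ we have $\mu(y_c,c)=z$. A limit point of $(y_c,c)$ as $c\to\infty$ belongs to $B_d$ and maps to $z$. As $\mu(B_d)$ is closed, it equals $Z$.
\end{proof}

\begin{lem}\label{PL}
Let $A\subset\R^n$ be a finite union of rational polyhedral cones, and let $\theta:A\to\R^d$ be a bijection given on each of these cones by a rational linear map. Then $\theta$ extends to a homeomorphism from the closure of $A$ in $V_n$ onto $V_d$.
\end{lem}

\begin{proof}
Let $m\in\Q^d$. On a cone $c$ we have $m\cdot\theta(x)=\ell_c\cdot x$ with $\ell_c\in\Q^n$, and this function extends to the closure of $c$ as $v\mapsto v(\ell_c)$. Suppose that $v$ lies in the closures of $c$ and $c'$. Then $v\ge0$ on the rational points of the dual cones $c^\vee$ and $c'^\vee$, and hence on those of $(c\cap c')^\vee=c^\vee+c'^\vee$. These include $\pm(\ell_c-\ell_{c'})$, so $v(\ell_c)=v(\ell_{c'})$. Thus $\theta$ extends continuously. The same argument extends $\theta^{-1}$, and the extensions are mutually inverse by density.
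\end{proof}

\begin{para}
We prove Theorem \ref{ball} (2). Let $a_1,\dots,a_l\in\Z^d\smallsetminus\{0\}$ generate $P$. Since $a_i\cdot b_\sigma>0$, the function $\min_i a_i\cdot x$ maps every line parallel to $b_\sigma$ bijectively onto $\R$. So Lemma \ref{PL} applies to
$$\R^d\to(\R^d/\R b_\sigma)\times\R\cong\R^d,\qquad x\mapsto(x\bmod\R b_\sigma,\ \min_i a_i\cdot x).$$
The extension carries $F(P)=\{v\mid\min_iv(a_i)=\infty\}$ onto $B_d$, and Lemma \ref{hemi} applies.
\end{para}

\begin{para}
We prove Theorem \ref{ball} (3). We first find the restriction to $Q=R(P)$ of the log structure in \ref{newlog}. Let $u^0\in Q$ have flag $(\tau_j)_{1\le j\le n}$, and let $j<n$. On a cube $Q_\Psi$ containing $u^0$, let $\rho_i$ and $\rho_{i'}$ be the first members of $\Psi$ on which $q_j$ and $q_{j+1}$, respectively, are not identically zero. Then
$$r_u(q_{j+1},q_j)=u_i\cdots u_{i'-1}\,L_{i'}(q_{j+1})/L_i(q_j).$$
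One factor is $u_{\tau_j}$, and all the others are positive at $u^0$. Their product is compatible with passing to smaller chains. So near $u^0$ the function $t_j$ is $u_{\tau_j}^{1/2}$ times a positive continuous function. For $j=n$ both functions vanish on $Q$. Local sections $t_j$ belonging to the same face differ by positive functions, and can therefore be glued by a partition of unity. We obtain a global chart $(u_\tau^{1/2})_{\tau\in\cF}$ on $Q$.

By \ref{val}, the fiber in question is now the set of $v\in V_{\#\cF}$ such that $v(e_\tau)\ge0$ for all $\tau$, $\{\tau\mid v(e_\tau)>0\}$ is a chain, and $v(e_\sigma)=\infty$. Let $A\subset\R^\cF$ be the set of $x$ such that $(x_\tau)_{\tau\ne\sigma}$ is nonnegative and supported on a chain. Then the fiber is the part $v(e_\sigma)=\infty$ of the closure of $A$. Indeed, in a sequence of $\R^\cF$ converging to $v$, the coordinates tending to $0$ can be replaced by $0$ without changing the limit.

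The boundary of $\sigma$ projects bijectively onto $\R^d/\R b_\sigma$. Hence Lemma \ref{PL} applies to
$$A\to(\R^d/\R b_\sigma)\times\R,\qquad x\mapsto\Big(\sum_{\tau\ne\sigma}x_\tau b_\tau\bmod\R b_\sigma,\ x_\sigma\Big),$$
and it identifies the fiber with $B_d$. This completes the proof of Theorem \ref{ball}.
\end{para}

\begin{rem}
The analogous question for a single real log modification (\cite{KNU} Remark 4.4) has a negative answer. Subdivide the cone over a lattice hexagon by three diagonals forming a triangle. The fiber over the origin has a vertex for each of the four triangles and an edge for each diagonal, so it is a tripod.
\end{rem}

\section{Compact sets in the strong topology}\label{s:cpt}

We now show that compact subsets of an object of $\cB(\log)$ are controlled by subanalytic sets, even though its local models are arbitrary subsets of $\C^m$.

\begin{para}
Let $S\subset\C^m$ have the strong topology. Consider the sets $\lambda(B)$, where $A$ is a closed analytic subset of an open set $\Omega$ of some $\C^l$, $\lambda:A\to\C^m$ is holomorphic with image in $S$, and $B$ is the intersection of $A$ with a closed ball contained in $\Omega$. Let $\cK$ be the family of finite unions of these sets.

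Members of $\cK$ are compact in $S$ and subanalytic in $\C^m$, and all finite subsets of $S$ belong to $\cK$. By the definition of the strong topology, a subset of $S$ is closed if it meets every member of $\cK$ in a closed set. On a compact subset of $S$, the strong and the Euclidean topologies agree.
\end{para}

\begin{thm}\label{cpt}
Every compact subset of $S$ is contained in a member of $\cK$.
\end{thm}

The family $\cK$ need not have a countable cofinal subfamily. The following lemma supplies the countability needed for a diagonal argument.

\begin{lem}\label{type}
Every ultrafilter $\fp$ of the Boolean algebra of $\R_\an$-definable subsets of $\R^n$ has a countable basis.
\end{lem}

\begin{proof}
Let $F$ be the ordered field of $\R_\an$-definable functions $\R^n\to\R$, modulo equality on a member of $\fp$. It is an elementary extension of $\R_\an$ generated by the coordinates $x_1,\dots,x_n$. By \ref{omin}, it has only countably many archimedean classes.

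We claim that $F$ contains no strictly increasing sequence $(a_\alpha)_{\alpha<\omega_1}$. Suppose it does. For fixed $\alpha$, the archimedean class of $a_\beta-a_\alpha$ is monotone in $\beta>\alpha$ and takes countably many values. So it is eventually equal to a class $c_\alpha$. Similarly, $c_\alpha$ is monotone in $\alpha$ and eventually constant. After dropping an initial segment, translating and rescaling, we may assume that $a_0=0$ and that every $c_\alpha$ is the class of $1$. The standard parts of the $a_\alpha$ then form a nondecreasing $\omega_1$-sequence of real numbers which is not eventually constant. This is impossible. By the claim, every subset of $F$ has a countable cofinal subset and a countable coinitial subset.

We argue by induction on $n$, the case $n=0$ being trivial. Let $(A_k)$ be a countable basis of the image of $\fp$ on $\R^{n-1}$, and let $F'\subset F$ be the corresponding field. If $\fp$ contains the graph of a function of $x'=(x_1,\dots,x_{n-1})$, the parts of this graph over the $A_k$ form a basis. Otherwise, by cell decomposition, every member of $\fp$ contains one of the form
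$$\{x\mid x'\in A,\ \phi(x')<x_n<\chi(x')\},\qquad\phi,\chi\in F'\cup\{\pm\infty\}.$$
Among the elements of $F'\cup\{\pm\infty\}$, choose a countable set $\{\phi_i\}$ cofinal in those below $x_n$, and a countable set $\{\chi_j\}$ coinitial in those above $x_n$. Fix functions representing them. The sets above with $(A,\phi,\chi)=(A_k,\phi_i,\chi_j)$ form a basis.
\end{proof}

\begin{para}
We prove Theorem \ref{cpt}. Suppose that a compact set $C\subset S$ lies in no member of $\cK$. Some ultrafilter on $\C^m$ then contains all the sets $C\smallsetminus K$ with $K\in\cK$. Its $\R_\an$-definable members form an ultrafilter $\fp$ as in Lemma \ref{type}. Take a basis $A_1\supset A_2\supset\cdots$ of $\fp$ and points $z_i\in A_i\cap C$.

The complement of any $K\in\cK$ belongs to $\fp$, so $z_i\notin K$ for all large $i$. Hence the set of the $z_i$ is infinite, and each of its subsets is closed in $S$. This contradicts the compactness of $C$.
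\end{para}

\begin{para}\label{suban}
Let $S$ be a Hausdorff object of $\cB(\log)$. Call a compact set $K\subset S$ {\it subanalytic} if each $x\in K$ has a compact neighborhood in $K$ which lies in a local model and is subanalytic there.

The coordinates of a second local model at $x$ are sections of $\cO_S$. On a neighborhood of $x$ in $K$ they are thus given by holomorphic functions of the first coordinates. Intersecting with small closed balls, we see that $x$ has arbitrarily small subanalytic compact neighborhoods in $K$ in every local model. Consequently, subanalytic compact sets are stable under finite unions and under automorphisms of $S$.
\end{para}

\begin{cor}\label{cofinal}
Let a finite group $H$ act on a Hausdorff object $S$ of $\cB(\log)$. Every compact subset of $S$ lies in an $H$-stable subanalytic compact set.
\end{cor}

\begin{proof}
Write it as a finite union of compact subsets of local models. Apply Theorem \ref{cpt} to each, and take the union of the $H$-translates.
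\end{proof}

\begin{prop}\label{kom}
A Hausdorff, Lindel\"of, locally constructible object of $\cB(\log)$ is a $k_\omega$-space. So is every open subset of it.
\end{prop}

\begin{proof}
These spaces are compactly generated, because the local models are. It remains to find countably many compact metrizable subsets such that any compact set lies in a finite union of them. Among Hausdorff spaces, this property passes to open subsets and to countable unions of open subsets. So it suffices to treat
$$S=\{z\in\Omega\mid\text{for each } j,\ \phi_j(z)=0\ \text{implies}\ \chi_j(z)=0\},$$
where $\Omega$ is the open unit ball of $\C^m$, $j$ runs over a finite set, $\phi_j$ is a vector of holomorphic functions, and $\chi_j$ is holomorphic with $|\chi_j|\le1$. As in the description of strong neighborhoods in \cite{KU} 3.1, put
$$K_i=\{z\mid |z|\le1-1/i,\ \ |\chi_j(z)|^i\le i|\phi_j(z)|\ \text{for all } j\}.$$
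The analytic set $\{(z,(y_j))\mid\chi_j(z)^i=y_j\cdot\phi_j(z)\ \text{for all } j\}$ projects into $S$, and $K_i$ is the image of its compact part $|z|\le1-1/i$, $|y_j|\le i$. Thus $K_i$ is compact in $S$. On any $K\in\cK$, the \L ojasiewicz inequality (\cite{BM} Theorem 6.4) gives $|\chi_j|^a\le c|\phi_j|$ for some $a,c>0$. So $K\subset K_i$ for large $i$, and Theorem \ref{cpt} finishes the proof.
\end{proof}

\section{Homotopy equivalence}\label{s:he}

The main result of the paper is the following.

\begin{thm}\label{main}
Let $S$ be an object of $\cB(\log)$, and let $f:X\to Y$ be one of the maps $S_{[:]}\to S$, $S_{[\val]}\to S_{[:]}$, $S_{[\val]}\to S$.

$(1)$ For every open set $U\subset Y$, the map $f^{-1}(U)\to U$ is a weak homotopy equivalence.

$(2)$ If $S$ is a $k_\omega$-space, $f$ is a fine homotopy equivalence. If $f$ is bijective over a closed set $C\subset Y$, the two homotopies can be chosen stationary on $C$ and $f^{-1}(C)$.

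$(3)$ If $S$ is compact, then $S$ and $S_{[:]}$ are homeomorphic to finite polyhedra, and $S_{[\val]}$ is a compact ANR.

$(4)$ If $S$ is Hausdorff and a finite group $H$ acts on it, the conclusions of $(1)$--$(3)$ also hold for the quotients of the three spaces by $H$.
\end{thm}

We begin with two lemmas. They are standard arguments in the theory of retracts (for the second, cf.\ \cite{C}), and we include the proofs.

\begin{lem}\label{lift}
Let $L$ be a compact metrizable space, $A\subset L$ a closed set, and $Y$ a compact ANR with a continuous pseudometric $\delta$. Let $b:L\to Y$ be continuous and let $\ep>0$.

$(1)$ A homotopy $h:A\times I\to Y$ starting at $b|_A$ with $\delta(h(l,t),b(l))<\ep$ extends to a homotopy starting at $b$ with the same bound.

$(2)$ Let $f:X\to Y$ be a surjection of compact ANRs with contractible fibers. Every map $a:A\to X$ with $fa=b|_A$ extends to $\tilde a:L\to X$ with $\delta(f\tilde a,b)<\ep$.
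\end{lem}

\begin{proof}
(1) Extend $h$ by Borsuk's homotopy extension theorem. The bound holds on $O\times I$ for an open neighborhood $O$ of $A$. Replace $h(l,t)$ by $h(l,\rho(l)t)$, where $\rho:L\to I$ is $1$ on $A$ and $0$ outside $O$.

(2) By (LH), there are $g:Y\to X$ with $\delta(fg,\id)<\ep/2$ and a homotopy from $gf$ to $\id_X$ whose tracks have diameter less than $\ep/2$ for the pullback of $\delta$. Composing it with $a$ gives a homotopy from $gb|_A$ to $a$. Extend this by (1), with the bound $\ep/2$, to a homotopy starting at $gb$. Its end is the required $\tilde a$.
\end{proof}

\begin{lem}\label{limit}
Let $X_0\leftarrow X_1\leftarrow\cdots$ be surjections of compact ANRs with contractible fibers. Then $X=\varprojlim X_k$ is an ANR.
\end{lem}

\begin{proof}
Fix metrics on the $X_k$, and embed $X$ in the Hilbert cube. The projection $X\to X_0$ extends to a map $a_0:L\to X_0$ on a compact neighborhood $L$ of $X$. By Lemma \ref{lift} (2), we can successively extend $X\to X_{k+1}$ to $a_{k+1}:L\to X_{k+1}$ so that, for each $j\le k$, the maps $L\to X_j$ induced by $a_k$ and $a_{k+1}$ are $2^{-k}$-close. For fixed $j$ these maps converge uniformly. The limits are compatible and define a retraction $L\to X$.
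\end{proof}

\begin{prop}\label{overK}
Let a finite group $H$ act on a Hausdorff object $S$ of $\cB(\log)$, and let $K\subset S$ be an $H$-stable subanalytic compact set. Then $H\bs K$ and $H\bs K_{[:]}$ are homeomorphic to finite polyhedra, and $H\bs K_{[\val]}$ is a compact ANR. The three projections between these spaces have contractible fibers.
\end{prop}

\begin{proof}
{\it Step 1.} By a {\it piece} we mean a compact set $K'\subset K$, together with a local model in $\C^m$ containing it and a small chart $P$ on this model, such that $K'$ is subanalytic in $\C^m$. Finitely many pieces cover $K$. By \ref{cube} and Lemma \ref{QR}, the coordinates $r(f_i,f_j)\in[0,\infty]\cong I$ make $R(P)$ a compact semialgebraic set, on which every $r(f,g)$ is semialgebraic. Sections of $\cO_S$ are locally definable on $K'$. So (\ref{eq:chart}) exhibits $K'_{[:]}$ as a compact definable subset of $\C^m\times R(P)$.

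Call a continuous function on an open subset of $K_{[:]}$ {\it tame} if, for every piece $K'$, its restriction to $K'_{[:]}$ is definable near each point of its domain. Since $H$ permutes the pieces, it preserves tameness. Sections of $\cO_S$ are tame. The functions $r_{f,g}$ are also tame. Indeed, locally on a piece, $f$ and $g$ are unit multiples of elements $f',g'$ of its chart. Then $r_{f,g}$ equals $r(f',g')$ where $f=g=0$, and $\log|f|/\log|g|$ elsewhere. It follows that the functions $t_j$ of \ref{newlog} are tame.

{\it Step 2.} For $x\in K$, take a piece $K'$ which is a neighborhood of $x$ in $K$. For small $\ep$, the function $\max(0,\ep-|z-x|)$ and its products with the coordinates of $K'_{[:]}$ extend by zero to tame functions on $K_{[:]}$. By compactness, finitely many such functions give an embedding $\iota:K_{[:]}\to\R^a$.

The map $(\iota\circ h)_{h\in H}$ is an equivariant embedding into a permutation representation of $H$. Compose it with a finite set of generators of the ring of invariant polynomials. We obtain a tame map $\pi:K_{[:]}\to\R^b$ whose fibers are the $H$-orbits. Its image is compact and definable, and we identify it with $H\bs K_{[:]}$. This space is therefore a finite polyhedron. Using the trivial log structure gives the same result for $H\bs K$.

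{\it Step 3.} Let $p\in K_{[:]}$, and let $t_1,\dots,t_n$ be as in \ref{newlog}. The stabilizer $H_p$ preserves the flag of $p$, and hence each face in it. So for $h\in H_p$ we have $h^*t_j=c_{h,j}t_j$ in the log structure near $p$, with a unique positive function $c_{h,j}$. Replace $t_j$ by
$$\Big(\prod_{h\in H_p}c_{h,j}\Big)^{1/\#H_p}t_j.$$
The new section is $H_p$-invariant. The function it defines is the geometric mean of the old functions $h^*t_j$, so it is tame.

Choose an $H_p$-stable open neighborhood $O$ of $p$ on which this chart is defined and invariant, with $hO\cap O=\emptyset$ for $h\notin H_p$. The group $H_p$ acts on $O\times_{T_0}T_\infty$ through the first factor only. Let $W\subset\pi(O)=H_p\bs O$ be a compact definable neighborhood of $\pi(p)$. The chart descends to a map $W\to T_0$. This map is definable, because its graph is the image of the compact set $O\cap\pi^{-1}(W)$ under the tame map $(\pi,t)$. The inverse image of $W$ in $H\bs K_{[\val]}$ is
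$$W\times_{T_0}T_\infty=\varprojlim_k\ W\times_{T_0}T_k,$$
and each $W\times_{T_0}T_k$ is compact and definable, hence an ANR.

The fibers of $T_{k+1}\to T_k$ are points or closed intervals (cf.\ the proof of \cite{KNU} Theorem 4.1). To see this, note that a point of $T_k$ has a basis of neighborhoods whose intersections with $\R^n_{>0}$ are nonempty and convex in logarithmic coordinates. The fiber is the intersection of the closures in $[0,\infty]$ of their images under $t^{m_{k+1}}$, and these closures form a filtered family of compact intervals. By Lemma \ref{limit}, $H\bs K_{[\val]}$ is locally an ANR. It is compact, so it is an ANR.

{\it Step 4.} The fibers of $H\bs K_{[:]}\to H\bs K$ have the form $H_s\bs R(P)$. By Step 3, those of $H\bs K_{[\val]}\to H\bs K_{[:]}$ have the form $F(\N^n)$. Both are contractible by Theorem \ref{ball}. In particular, the second map is a homotopy equivalence by (LH). Applying this with $K$ replaced by one orbit, we see that the fibers of the composite are contractible too.
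\end{proof}

\begin{para}\label{pf1}
We prove Theorem \ref{main} (1) and (3), including the versions in (4). Assume first that $S$ is Hausdorff, and let $f:X\to Y$ be one of the three maps between the quotients by $H$. It is a proper surjection. By Corollary \ref{cofinal} and Proposition \ref{overK}, its fibers are contractible, and it has the following property.

\medskip
$(*)$ Every compact subset of $Y$ lies in a compact set $Y'$ such that $Y'$ and $f^{-1}(Y')$ are ANRs.
\medskip

For $U\subset Y$ open, $f^{-1}(U\cap Y')\to U\cap Y'$ is a homotopy equivalence by (LH). The sets of path components and the homotopy groups of $f^{-1}(U)$ and $U$ are the inductive limits of those of these subspaces. This gives (1).

If $S$ is not Hausdorff, its local models still are. So (1) holds for all $U$ in a basis of $Y$, and a map which is a weak homotopy equivalence over each member of a basis is a weak homotopy equivalence (\cite{M} Theorem 6).

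If $S$ is compact, it is subanalytic by Corollary \ref{cofinal}, and Proposition \ref{overK} gives (3).
\end{para}

For (2), we extend Lemma \ref{lift} beyond compact spaces.

\begin{lem}\label{lift2}
Let $f:X\to Y$ be a proper surjection of Hausdorff spaces with contractible fibers which satisfies $(*)$, and let $\delta$ be a continuous pseudometric on $Y$. Let $L$ be a $k_\omega$-space whose compact subsets are metrizable, and let $A\subset L$ be closed. Let $a:A\to X$ and $b:L\to Y$ be maps with $fa=b|_A$. Then there are an extension $\tilde a:L\to X$ of $a$ and a homotopy $h$ from $b$ to $f\tilde a$, stationary on $A$, such that $\delta(h(l,t),b(l))<1$.
\end{lem}

\begin{proof}
Write $L=\varinjlim L_i$ with $L_i$ compact and $L_0=\emptyset$. Suppose that $\tilde a$ and $h$ have been constructed over $A\cup L_i$, and put $B=(A\cup L_i)\cap L_{i+1}$. Take $Y'$ as in $(*)$ containing $b(L_{i+1})$ and $h(B\times I)$.

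By Lemma \ref{lift} (1), $h|_{B\times I}$ extends to a homotopy $h':L_{i+1}\times I\to Y'$ starting at $b$ and satisfying the bound. By Lemma \ref{lift} (2), $\tilde a|_B$ extends to $\tilde a:L_{i+1}\to f^{-1}(Y')$ with $f\tilde a$ arbitrarily close to $h'(\cdot,1)$ in a metric of $Y'$. Embed $Y'$ in a Hilbert space, let $\varrho$ be a retraction of a neighborhood onto $Y'$, and put
$$h(l,t)=\varrho\big(h'(l,t)+t\,(f\tilde a(l)-h'(l,1))\big)\qquad(l\in L_{i+1}).$$
For a sufficiently close approximation, this is defined and, by compactness, satisfies the bound. It joins $b$ to $f\tilde a$ and agrees with the previous $h$ over $B$. This completes the inductive step. The resulting maps are continuous because $L\times I=\varinjlim(L_i\times I)$.
\end{proof}

\begin{para}
We prove Theorem \ref{main} (2), including the version in (4). By \ref{komega} and $(*)$, both $Y$ and $X\times I$ are $k_\omega$-spaces with metrizable compact subsets. Let $\cU$ be an open covering of $Y$. Since $Y$ is paracompact, it has a continuous pseudometric $\delta$ whose balls of radius $2$ refine $\cU$.

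Apply Lemma \ref{lift2} with $L=Y$, $A=C$, $b=\id_Y$ and $a=f^{-1}|_C$. The last map is continuous because $f$ is proper. We get $g:Y\to X$ and a homotopy $h$ from $\id_Y$ to $fg$, stationary on $C$, with $\delta(h(y,t),y)<1$.

Apply the lemma again with
$$L=X\times I,\qquad A=(X\times\{0,1\})\cup(f^{-1}(C)\times I),\qquad b(x,t)=h(f(x),t).$$
Here we take $a(x,0)=x$, $a(x,1)=gf(x)$, and $a(x,t)=x$ for $x\in f^{-1}(C)$. The extension $\tilde a$ is a homotopy from $\id_X$ to $gf$, stationary on $f^{-1}(C)$, with $\delta(f\tilde a(x,t),f(x))<2$. The proof of Theorem \ref{main} is complete.
\end{para}

The next two examples show that the hypotheses of (1) and (2) cannot be omitted.

\begin{para}\label{ex1}
Theorem \ref{main} (1) is false in the generality of \ref{Sratio}. Let $S\subset\C^2$ be the arc consisting of the origin and the points
$$(e^{-1/x},\ e^{-(2+\sin(1/x))/x})\qquad(0<x\le1).$$
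Give it the Euclidean topology, the inverse image of $\cO_{\C^2}$, and the log structure generated by the coordinates. Then $S_{[:]}\subset I\times[0,\infty]$ is the union of $\{0\}\times[0,\infty]$ and the graph of $2+\sin(1/x)$. It is not path connected.
\end{para}

\begin{para}\label{ex2}
There is a Hausdorff object $S$ of $\cB(\log)$ for which $f:S_{[:]}\to S$ is not a homotopy equivalence. Put
$$E=(\R\times\C)\cup(\C\times\R)\subset\C^2,\qquad S=(E\times\{0\})\cup(\{0\}\times E)\subset\C^4,$$
with the strong topologies. Write $(z_1,w_1,z_2,w_2)$ for the coordinates, and let $z_1,z_2$ generate the log structure.

A holomorphic map from an irreducible space into $E$ has one coordinate equal to a real constant. By Theorem \ref{cpt}, each compact subset of $E$ lies in finitely many lines $\{a\}\times\C$ and $\C\times\{a\}$ with $a\in\R$. Taking real parts maps these to a finite grid. Hence the boundary of a rectangle in $\R^2$ with sides parallel to the axes is not null-homotopic in $E$.

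Every open neighborhood $U$ of $0$ in $E$ contains such a loop. Indeed, $U$ contains a segment $[0,c]\times\{0\}$ with $c>0$. For some $\ep>0$, the set of $a\in[0,c]$ with $\{a\}\times[0,\ep]\subset U$ is uncountable. Take a non-isolated point $a$ of this set and another point $a'$ of it close to $a$. The horizontal segment from $(a,\ep)$ to $(a',\ep)$ lies in $U$ and closes up a rectangle.

Suppose that $g:S\to S_{[:]}$ satisfies $fg\simeq\id_S$. The open sets $\{r_{z_1,z_2}\ne0\}$ and $\{r_{z_1,z_2}\ne\infty\}$ cover the fiber over $0$. Since $z_1z_2=0$ on $S$, they lie over $\{z_1=0\}$ and $\{z_2=0\}$, respectively. By symmetry, we may assume that $fg$ sends a neighborhood of $0$ into $\{z_1=0\}$. Take a rectangular loop $\gamma$ in $E\times\{0\}$ inside this neighborhood. The first projection $S\to E$ sends $fg\gamma$ into the line $\{0\}\times\C$. So $\gamma$ is null-homotopic in $E$, a contradiction.
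\end{para}

\section{Extended period domains and the map of Goresky and Tai}\label{s:per}

We apply Theorem \ref{main} to spaces of nilpotent orbits. The group $G$ need not be reductive until Corollary \ref{GTmap}.

\begin{para}\label{setting}
Let $G$ be a linear algebraic group over $\Q$ with commutator group $G'$. Let $D=D(G,h_0)$ be a period domain with $h_0$ being $\R$-polarizable (\cite{KNU5} Section 1). Let $\Sig$ be a weak fan in $\mathrm{Lie}(G')$. Let $\Gamma\subset G'(\Q)$ be strongly compatible with $\Sig$ and semi-arithmetic, that is, contained in $\mathrm{GL}(n,\Z)$ in some faithful representation.

We use the following facts for neat $\Gamma$ (\cite{KNU5} Sections 4.2 and 4.6; see \cite{KU} Theorem A for Griffiths domains). The space $S=\Gamma\bs D_\Sig$ is a Hausdorff log manifold. It is covered by the images of continuous maps $E_\sigma\to S$ for $\sigma\in\Sig$. Here $E_\sigma$ is open in a constructible subset $\tilde E_\sigma$, with the strong topology, of the second countable analytic space $\mathrm{toric}_\sigma\times\check D$. By definition, $\Gamma\bs D_{\Sig,[:]}=S_{[:]}$ and $\Gamma\bs D_{\Sig,[\val]}=S_{[\val]}$.

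An arbitrary $\Gamma$ has a neat normal subgroup $\Gamma_0$ of finite index, which is again strongly compatible with $\Sig$. By the three spaces for $\Gamma$ we mean the quotients of those for $\Gamma_0$ by $\Gamma/\Gamma_0$. They are quotient spaces of $D^\sharp_\Sig$, $D^\sharp_{\Sig,[:]}$ and $D^\sharp_{\Sig,[\val]}$, and do not depend on $\Gamma_0$.
\end{para}

\begin{thm}\label{period}
In the situation of $\ref{setting}$, consider the maps
$$\Gamma\bs D_{\Sig,[\val]}\overset{f_2}\longrightarrow\Gamma\bs D_{\Sig,[:]}\overset{f_1}\longrightarrow\Gamma\bs D_\Sig.$$

$(1)$ $f_1$, $f_2$ and $f_1f_2$ are fine homotopy equivalences. The homotopies can be chosen stationary over any closed subset of $\Gamma\bs D_\Sig$ contained in $\Gamma\bs D$.

$(2)$ Their fibers are contractible, and they are closed balls if $\Gamma$ is neat.

$(3)$ If $\Gamma\bs D_\Sig$ is compact, $\Gamma\bs D_{\Sig,[:]}$ has a finite triangulation.
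\end{thm}

\begin{proof}
Put $S=\Gamma_0\bs D_\Sig$. Each $\tilde E_\sigma$ is covered by countably many open sets of the form treated in the proof of Proposition \ref{kom}. So it is Lindel\"of, and $E_\sigma$ is a countable union of compact sets by that proposition. The set $\Sig$ is countable, because its cones are rational. Hence $S$ is Lindel\"of, and it is a $k_\omega$-space by Proposition \ref{kom}.

Now (1) and (3) follow from Theorem \ref{main} with $H=\Gamma/\Gamma_0$, since the log structure is trivial on $\Gamma_0\bs D$. Assertion (2) follows from Proposition \ref{overK} and Theorem \ref{ball}.
\end{proof}

For reductive $G$, let $\psi:\Gamma\bs D_{\Sig,[\val]}\to\Gamma\bs\RBS$ be the continuous map of \cite{KNU} 5.2. For non-neat $\Gamma$ it is the quotient of the equivariant map for $\Gamma_0$. It is the identity on $\Gamma\bs D$.

\begin{cor}\label{GTmap}
Assume that $G$ is reductive. There is a continuous map
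$$\varphi:\Gamma\bs D_\Sig\to\Gamma\bs\RBS,$$
unique up to homotopy, such that $\varphi f_1f_2\simeq\psi$. Given an open neighborhood $U$ of the complement of $\Gamma\bs D$ in $\Gamma\bs D_\Sig$, we can choose $\varphi$ to be the identity outside $U$.
\end{cor}

\begin{proof}
Take $\varphi=\psi g$, where $g$ is a homotopy inverse of $f_1f_2$ given by Theorem \ref{period} (1) for the complement of $U$. Uniqueness holds because $f_1f_2$ is a homotopy equivalence.
\end{proof}

\begin{para}
The maps of cohomology in \cite{KNU} Corollaries 3.4 and 5.3 are therefore induced by $\varphi$. We also obtain canonical pullbacks of vector bundles and of classes in any generalized cohomology theory.

Finally, let $\Gamma\bs D_\Sig$ be a toroidal compactification of a Shimura variety. Let $\pi_1$ and $\pi_2$ be the projections of $\Gamma\bs D_\Sig$ and $\Gamma\bs\RBS$ to the Baily--Borel compactification. In this case $\psi$ factors through $\Gamma\bs D_{\Sig,[:]}$ (\cite{KNU} 3.3), in which $\Gamma\bs D$ is dense. Hence $\pi_2\psi=\pi_1f_1f_2$. By Theorem \ref{period} (1), we can choose $\varphi$ so that $\pi_2\varphi$ is joined to $\pi_1$ by an arbitrarily small homotopy. This is the conclusion of Goresky and Tai, now without any fineness condition on $\Sig$ or neatness condition on $\Gamma$.
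\end{para}

\begin{thebibliography}{KNU5}

\bibitem[BM]{BM} E.~Bierstone and P.~D.~Milman, {\em Semianalytic and subanalytic sets}, Publ.\ Math.\ IH\'ES {\bf 67} (1988), 5--42.

\bibitem[C]{C} Z.~\v Cerin, {\em Characterizing global properties in inverse limits}, Pacific J.\ Math.\ {\bf 112} (1984), no.~1.

\bibitem[De]{De} H.~Deng, {\em Definability of Kato--Usui spaces and extended period maps}, arXiv:2612.47803.

\bibitem[D1]{D1} L.~van den Dries, {\em $T$-convexity and tame extensions II}, J.\ Symbolic Logic {\bf 62} (1997), 14--34.

\bibitem[D2]{D2} L.~van den Dries, {\em Tame topology and o-minimal structures}, London Math.\ Soc.\ Lecture Note Ser.\ {\bf 248}, Cambridge Univ.\ Press, 1998.

\bibitem[DMM]{DMM} L.~van den Dries, A.~Macintyre and D.~Marker, {\em The elementary theory of restricted analytic fields with exponentiation}, Ann.\ of Math.\ {\bf 140} (1994), 183--205.

\bibitem[E]{E} R.~Engelking, {\em General topology}, 2nd ed., Heldermann, 1989.

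\bibitem[F]{F} W.~Fulton, {\em Introduction to toric varieties}, Ann.\ of Math.\ Stud.\ {\bf 131}, Princeton Univ.\ Press, 1993.

\bibitem[GT]{GT} M.~Goresky and Y.-S.~Tai, {\em Toroidal and reductive Borel--Serre compactifications of locally symmetric spaces}, Amer.\ J.\ Math.\ {\bf 121} (1999), 1095--1151.

\bibitem[Ha]{Ha} W.~E.~Haver, {\em Mappings between ANRs that are fine homotopy equivalences}, Pacific J.\ Math.\ {\bf 58} (1975), 457--461.

\bibitem[Hu]{Hu} S.-T.~Hu, {\em Theory of retracts}, Wayne State Univ.\ Press, 1965.

\bibitem[KNU]{KNU} K.~Kato, C.~Nakayama and S.~Usui, {\em Toroidal compactifications and Borel--Serre compactifications}, Proc.\ Japan Acad.\ Ser.\ A {\bf 101} (2025), 13--18. We follow the numbering of the 2021 version, arXiv:2107.10999.

\bibitem[KNU4]{KNU4} K.~Kato, C.~Nakayama and S.~Usui, {\em Classifying spaces of degenerating mixed Hodge structures, IV: The fundamental diagram}, Kyoto J.\ Math.\ {\bf 58} (2018), 289--426.

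\bibitem[KNU5]{KNU5} K.~Kato, C.~Nakayama and S.~Usui, {\em Classifying spaces of degenerating mixed Hodge structures, V: Extended period domains and algebraic groups}, arXiv:2107.03561.

\bibitem[KNUs]{KNUs} K.~Kato, C.~Nakayama and S.~Usui, {\em Spaces of ratios of schemes and \'etale cohomology}, arXiv:2611.28464.

\bibitem[KU]{KU} K.~Kato and S.~Usui, {\em Classifying spaces of degenerating polarized Hodge structures}, Ann.\ of Math.\ Stud.\ {\bf 169}, Princeton Univ.\ Press, 2009.

\bibitem[L]{L} R.~C.~Lacher, {\em Cell-like mappings, I}, Pacific J.\ Math.\ {\bf 30} (1969), 717--731.

\bibitem[M]{M} M.~C.~McCord, {\em Singular homology groups and homotopy groups of finite topological spaces}, Duke Math.\ J.\ {\bf 33} (1966), 465--474.

\bibitem[R]{R} M.~Roth, {\em Homeomorphism type of the non-negative part of a complete toric variety}, arXiv:2504.12894.

\end{thebibliography}
\end{document}
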